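# Private aggregation of density estimators under the Kullback–Leibler loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how closely a differentially private estimator, based on $n$ observations, can match the best of $M$ arbitrary densities in Kullback–Leibler divergence. Without privacy, the price of this aggregation is known to be $(\log M)/n$. We prove that under $\varepsilon$-differential privacy with $\varepsilon\le1$ it is of order $\min\{\log M,(\log M)^2/(n\varepsilon)\}$, and we also find the optimal rate in deviation. Our oracle inequalities have leading constant one. They require no bound on the density ratios and no assumption on the true density. The squared logarithm persists under $(\varepsilon,\delta)$-privacy: for all estimators when $\delta$ is polynomially small in $M$, and up to $\delta=(\varepsilon/\log M)^2$ for a class of estimators that contains all mixtures and our own aggregate.

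*Short title:* Private aggregation of densities.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent observations with an unknown density $p$ with respect to a $\sigma$-finite measure $\mu$ on a space $\mathcal X$. The loss of a density $q$ is
$$K(p,q)=\int p\log(p/q)\,d\mu .$$
A randomized estimator $\hat p$ is called *$(\varepsilon,\delta)$-private* if
$$\mathbf P\big(\hat p(D)\in E\big)\le e^{\varepsilon}\,\mathbf P\big(\hat p(D')\in E\big)+\delta$$
for all measurable $E$ and all samples $D,D'\in\mathcal X^n$ that differ in one entry. It is *$\varepsilon$-private* if this holds with $\delta=0$ [Dwork, McSherry, Nissim and Smith (2006)]. We always assume $0<\varepsilon\le 1$.

We are given $M\ge2$ densities $p_1,\dots,p_M$, typically estimators trained on other data. Their supports may differ, and $p$ need not be close to any of them. Private model selection aggregation consists of the following two problems.

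1. **Problem (E): aggregation in expectation.** Construct a private estimator $\tilde p_n$ such that, for every $p$,
$$\mathbf E\,K(p,\tilde p_n)\le\min_jK(p,p_j)+\Delta^{\bf E}.\tag{1.1}$$

2. **Problem (D): aggregation in deviation.** Given $t$, construct a private estimator $\tilde p_n$ such that, for every $p$, with probability at least $1-e^{-t}$,
$$K(p,\tilde p_n)\le\min_jK(p,p_j)+\Delta^{\bf D}.\tag{1.2}$$

The remainders may depend only on $n,M,t$ and the privacy parameters. The question is how small they can be.

Without privacy, Problem (E) is solved by the progressive mixture rule, with $\Delta^{\bf E}=(\log M)/(n+1)$ [Barron (1987), Catoni (2004), Yang (2000)]. Problem (D) was treated by van der Hoeven, Zhivotovskiy and Cesa-Bianchi (2023) under bounded density ratios. For arbitrary densities, Compton, Lugosi, Mourtada, Qian and Zhivotovskiy (2026) found the optimal rate $t(\log M)/n$ when $p$ is one of the $p_j$. They also gave bounds with additional logarithmic factors for general $p$.

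Under privacy, the closest work is the hypothesis selection of Bun, Kamath, Steinke and Wu (2019). It concerns the total variation distance, where privacy adds a term of order $(\log M)/(n\varepsilon)$ and the oracle term is multiplied by a constant larger than one. Such results do not give (1.1), since any rule that returns one of the $p_j$ can have infinite Kullback–Leibler risk. Private prediction from experts [Asi, Feldman, Koren and Talwar (2023)] assumes bounded losses. Ye, Feldman and Talwar (2025) study the Kullback–Leibler loss for distributions on a finite alphabet. We know of no earlier private solution of (1.1) or (1.2) for arbitrary densities.

We solve both problems for $\varepsilon$-private estimators. Up to absolute constants, the smallest remainders are
$$\Delta^{\bf E}\asymp\min\Big\{\log M,\ \frac{(\log M)^2}{n\varepsilon}\Big\},\qquad \Delta^{\bf D}\asymp\min\Big\{\log M,\ \frac{(\log M)(\log M+t)}{n\varepsilon}\Big\}\quad(t\ge3).\tag{1.3}$$
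Thus privacy is not free even at $\varepsilon=1$, where it costs a factor $\log M$ in expectation. The two logarithms have different origins. A private procedure cannot tell which of $M$ events has occurred until it has seen about $(\log M)/\varepsilon$ occurrences, and each occurrence that it fails to anticipate costs $\log M$.

In the simplest example of this effect, allowing $\delta>0$ reduces the number of occurrences needed to about $\log(1/\delta)/\varepsilon$. One might therefore expect approximate privacy to remove a logarithm when $M$ is large. We show that it does not, for $\delta\le(\varepsilon/\log M)^2$ and all estimators bounded by $M^A\max_jp_j$ with $A$ fixed. We do not know whether this restriction can be dropped when $\delta$ is much larger than $\varepsilon M^{-1/4}$. Nor do we determine the rate in expectation for $\varepsilon\to\infty$.

Section 2 constructs the aggregate and proves the oracle inequalities. Section 3 gives the matching lower bounds, and Section 4 extends them to approximate privacy. Section 5 deals with sample splitting and countable families. The symbols $c,c_i$ stand for positive absolute constants, which we have not tried to optimize.

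## 2. Oracle inequalities for a private aggregate

We allow weights $\pi_j>0$ with $\sum_j\pi_j\le1$, and put $L_j=\log(e/\pi_j)\ge1$. Let $\|\cdot\|$ be the norm of $L_2(\mu)$. For a parameter $t\ge1$ define
$$f_j=\sqrt{p_j},\qquad \eta=\sqrt{t/(n\varepsilon)},\qquad r_{jk}=1+\|f_j-f_k\|/\eta .$$

The first step does not use the data. We enlarge each $f_j$ to
$$g_j=\max\Big\{f_j,\ \max_k\frac{\sqrt{\pi_k}\,f_k}{2r_{jk}}\Big\}.\tag{2.1}$$
Compton et al. (2026) control density ratios by mixing with Hellinger neighbours in a ball selected from the data. In (2.1) all radii are covered at once, so no ball has to be released.

All $g_j$ are positive on $\mathcal X_0=\{\max_kp_k>0\}$ and vanish elsewhere. Set $u_{jk}=\log(g_k/g_j)$ on $\mathcal X_0$, $u_{jk}=0$ outside, and
$$B_{jk}=(L_j+L_k)/2+\log r_{jk}\ \ge 1 .$$

**Lemma 2.1.** *For all $j,k$:*

*(i) $f_j\le g_j\le\max_lf_l$ and $\|g_j\|^2\le1+\eta^2$;*

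*(ii) $r_{jk}\le3+\|g_j-g_k\|/\eta$;*

*(iii) $|u_{jk}|\le B_{jk}$ everywhere.*

**Proof.** The pointwise bounds in (i) are clear. If the $k$th term in (2.1) exceeds $f_j$, then $f_k>2f_j$, and so $f_k\le2(f_k-f_j)$. Hence
$$g_j^2\le f_j^2+\sum_k\pi_k(f_k-f_j)^2/r_{jk}^2 .$$
Integration gives (i), because $\|f_k-f_j\|\le\eta r_{jk}$. Next, $(g_j-f_j)^2\le g_j^2-f_j^2$ implies $\|g_j-f_j\|\le\eta$, and (ii) follows by the triangle inequality.

For (iii), note that $r_{jl}\le r_{jk}r_{kl}$. Therefore $\sqrt{\pi_l}f_l/(2r_{kl})\le r_{jk}g_j$ for every $l$. Also $f_k\le2r_{jk}\pi_k^{-1/2}g_j$. Together these give $g_k\le2r_{jk}\pi_k^{-1/2}g_j$. The same holds with $j$ and $k$ exchanged. ∎

The aggregate will be the normalized square of a midpoint $\bar g_{jk}=(g_j+g_k)/2$. Midpoints of two candidates go back to the star algorithm of Audibert (2007) and to Kanade, Rebeschini and Vaškevičius (2024). Averages of square roots of densities appear in the robust tests of Birgé (2013).

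We compare functions through the loss $\ell(g)=\|g\|^2-2\log g$, in which a penalty replaces the normalization, as in Silverman (1982). Define the following functions on $\mathcal X$:
$$a_{jk}=\|g_k\|^2-\|g_j\|^2-2u_{jk},\qquad \gamma_{jk}=\tfrac14\|g_j-g_k\|^2+2\log\cosh(u_{jk}/2).$$
On $\mathcal X_0$ we have $\bar g_{jk}=\sqrt{g_jg_k}\cosh(u_{jk}/2)$, and therefore
$$\ell(g_k)-\ell(g_j)=a_{jk},\qquad \ell(\bar g_{jk})-\ell(g_j)=\tfrac12a_{jk}-\gamma_{jk}.\tag{2.2}$$
The gain $\gamma_{jk}$ has two parts. The first will absorb the term $\log r_{jk}$ in the sensitivity, and the second will absorb the variance. Put
$$W_{jkl}=\tfrac12a_{jk}-\tfrac34\gamma_{jk}-a_{jl}+\tfrac14\gamma_{jl},\qquad \sigma_{jkl}=B_{jk}+B_{jl},\qquad \tau_j=\frac{c_1L_j(L_j+t)}{n\varepsilon},$$
where $c_1\ge1$ is fixed in the proof below. By (2.2), on $\mathcal X_0$,
$$W_{jkl}=\ell(\bar g_{jk})-\ell(g_l)+\tfrac14(\gamma_{jk}+\gamma_{jl}).\tag{2.3}$$

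Write $P_n$ for the empirical mean and $P$ for the mean under $p$. The score of a pair is
$$S(j,k)=\max_l\frac{P_nW_{jkl}+\tau_j+\tau_k-5\tau_l}{\sigma_{jkl}} .$$
Draw $(\hat\jmath,\hat k)$ with probability proportional to $\pi_j\pi_k\exp\{-n\varepsilon S(j,k)/10\}$, and define the *private aggregate*
$$\tilde p_n=\bar g_{\hat\jmath\hat k}^{\,2}\big/\|\bar g_{\hat\jmath\hat k}\|^2 .\tag{2.4}$$
This is the exponential mechanism of McSherry and Talwar (2007). Each comparison is divided by its own sensitivity, as in Raskhodnikova and Smith (2016).

**Theorem 2.1.** *For a suitable absolute constant $c_1$, the aggregate (2.4) is $\varepsilon$-private and satisfies $\tilde p_n\le2\max_jp_j$. Moreover, for every density $p$ and every $x\ge0$, with probability at least $1-e^{-t-x}$,*
$$K(p,\tilde p_n)\le\min_l\Big\{K(p,p_l)+7c_1\frac{L_l(L_l+t)+x^2}{n\varepsilon}\Big\}.\tag{2.5}$$

**Proof.** *Privacy.* Since $0\le2\log\cosh(u/2)\le|u|$, the function $W_{jkl}$ differs from a constant by at most
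$$\tfrac94(|u_{jk}|+|u_{jl}|)\le\tfrac94\sigma_{jkl}.\tag{2.6}$$
Its oscillation is thus at most $5\sigma_{jkl}$, and replacing one observation changes each $S(j,k)$ by at most $5/n$. Both the numerator and the normalizing sum of the sampling probabilities then change by a factor of at most $e^{\varepsilon/2}$. This proves privacy. The pointwise bound follows from Lemma 2.1(i) and $\|\bar g_{jk}\|^2\ge\|(f_j+f_k)/2\|^2\ge1/2$.

From now on we assume $P(\mathcal X_0)=1$, since otherwise every $K(p,p_l)$ is infinite. Let $A_{jk}=Pa_{jk}$ and $\Gamma_{jk}=P\gamma_{jk}$. For a triple $(j,k,l)$ we abbreviate
$$W=W_{jkl},\quad\sigma=\sigma_{jkl},\quad G=\Gamma_{jk}+\Gamma_{jl},\quad\Lambda=L_j+L_k+L_l,\quad y=t+\Lambda .$$

*Step 1: deviations.* The inequality $\tanh(s/2)\ge s/(2+s)$ for $s\ge0$ gives
$$2\log\cosh(u/2)=\int_0^{|u|}\tanh(s/2)\,ds\ge\frac{u^2}{4+2|u|}.$$
Hence $u_{jk}^2\le6B_{jk}\gamma_{jk}$, and by (2.6) the variance of $W$ is at most $61\sigma G$. By Bernstein's inequality, outside an event of probability $2e^{-y-x}$,
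$$|P_nW-PW|\le\sqrt{\frac{122\,\sigma G(y+x)}n}+\frac{5\sigma(y+x)}{3n}\le\frac G8+\frac{250\,\sigma(y+x)}{n\varepsilon}.\tag{2.7}$$
Summing over triples shows that (2.7) holds for all of them on an event $\mathcal E$ of probability at least $1-2e^{-3-t-x}$.

*Step 2: absorbing the sensitivity.* We claim that $c_1$ can be chosen so that, for all triples and all $x\ge0$,
$$\frac{510\,\sigma(y+x)}{n\varepsilon}\le\frac G8+\tau_j+\tau_k+\tau_l+\frac{c_1x^2}{n\varepsilon}.\tag{2.8}$$
Put $z=(y+x)/(n\varepsilon)$, so that $z/\eta^2=1+(\Lambda+x)/t$. By Lemma 2.1(ii) and $\|g_j-g_k\|\le2\sqrt{\Gamma_{jk}}$,
$$\log r_{jk}\le\tfrac12\log(z/\eta^2)+\log\Big(3+2\sqrt{\Gamma_{jk}/z}\Big)\le\frac{\Lambda+x}{2t}+2+2\sqrt{\Gamma_{jk}/z}.$$
The same bound holds for $r_{jl}$ with $\Gamma_{jl}$. Consequently, for every $\theta>0$,
$$\sigma z\le z\Big(\Lambda+\frac{\Lambda+x}t+4+\frac2\theta\Big)+\theta G .$$
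Take $\theta=1/4080$. Since $\Lambda\ge3$ and $t\ge1$, we get $510\sigma z\le G/8+cz(\Lambda+x/t)$. Finally,
$$(t+\Lambda+x)(\Lambda+x/t)\le3\{\Lambda(\Lambda+t)+x^2\},\qquad \Lambda(\Lambda+t)\le3\sum_{i=j,k,l}L_i(L_i+t).$$
This proves (2.8).

*Step 3: a good pair exists.* Let $j^\circ$ minimize $A_{1j}+4\tau_j$. Then let $k^\circ$ minimize $\frac12(A_{j^\circ k}-\Gamma_{j^\circ k})+2\tau_k$. These indices are not random. For $(j,k)=(j^\circ,k^\circ)$ and every $l$,
$$
\begin{aligned}
PW+\tfrac14G+2\tau_j+2\tau_k&=\tfrac12(A_{jk}-\Gamma_{jk})+2\tau_k-A_{jl}+\tfrac12\Gamma_{jl}+2\tau_j\\
&\le-\tfrac12A_{jl}+2\tau_j+2\tau_l\ \le\ 4\tau_l .
\end{aligned}\tag{2.9}
$$
The first inequality uses the choice of $k^\circ$. The second uses $A_{jl}=A_{1l}-A_{1j}\ge4\tau_j-4\tau_l$.

Combine (2.9), (2.7), and (2.8) with $x=0$. On $\mathcal E$ we obtain
$$P_nW+\tau_j+\tau_k-5\tau_l\le-\frac G8-\tau_j-\tau_k-\tau_l+\frac{250\sigma(y+x)}{n\varepsilon}\le\sigma\,\frac{250x-260y}{n\varepsilon}.$$
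In particular,
$$n\varepsilon\, S(j^\circ,k^\circ)/10\le25x-t-L_{j^\circ}-L_{k^\circ}.$$

*Step 4: the selected pair is good.* Fix a sample in $\mathcal E$. The conditional probability that $S(\hat\jmath,\hat k)>260x/(n\varepsilon)$ is at most
$$\frac{e^{-26x}}{\pi_{j^\circ}\pi_{k^\circ}\exp\{-n\varepsilon S(j^\circ,k^\circ)/10\}}\le e^{-2-t-x}.$$
Since $2e^{-3}+e^{-2}<1$, with probability at least $1-e^{-t-x}$ both $\mathcal E$ and $S(\hat\jmath,\hat k)\le260x/(n\varepsilon)$ hold. Then, for $(j,k)=(\hat\jmath,\hat k)$ and every $l$, (2.7) and (2.8) give
$$PW+\tau_j+\tau_k-5\tau_l\le\frac G8+\frac{510\sigma(y+x)}{n\varepsilon}\le\frac G4+\tau_j+\tau_k+\tau_l+\frac{c_1x^2}{n\varepsilon}.$$
By (2.3), with $\bar g=\bar g_{\hat\jmath\hat k}$, this reads
$$P\big(\ell(\bar g)-\ell(g_l)\big)\le6\tau_l+c_1x^2/(n\varepsilon).$$
It remains to normalize. Using $p_l\le g_l^2$, $\log\|\bar g\|^2\le\|\bar g\|^2-1$ and Lemma 2.1(i), we have on $\mathcal X_0$
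$$\log(p_l/\tilde p_n)\le2\log(g_l/\bar g)+\|\bar g\|^2-1\le\ell(\bar g)-\ell(g_l)+\eta^2 .$$
Integrating against $p$ and using $\eta^2\le\tau_l$ yields (2.5). ∎

**Corollary 2.1.** *The aggregate with $t=1$ satisfies, for every $p$,*
$$\mathbf E\,K(p,\tilde p_n)\le\min_l\Big\{K(p,p_l)+\frac{c_2\log^2(e/\pi_l)}{n\varepsilon}\Big\}.\tag{2.10}$$
*In particular, (1.1) and (1.2) hold for $\varepsilon$-private estimators whose remainders are at most constant multiples of the expressions in (1.3).*

**Proof.** Integrating (2.5) over $x$ gives (2.10). For the second assertion take $\pi_j=1/M$, and use (2.10) for Problem (E) and (2.5) with $x=0$ for Problem (D). When the resulting remainder exceeds $\log M$, use instead the uniform mixture $M^{-1}\sum_jp_j$. It does not depend on the data and has remainder $\log M$. ∎

## 3. Lower bounds and optimal private aggregation

We adapt the notion of optimal rate of aggregation of Tsybakov (2003) to a restricted set of estimators.

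**Definition 3.1.** Let $\mathcal T$ be a class of estimators. We call $\psi$ an **optimal rate of aggregation** in $\mathcal T$ for Problem (E) if there are constants $0<c\le C<\infty$, independent of $n,M$ and the privacy parameters, such that:

- for all densities $p_1,\dots,p_M$, some estimator in $\mathcal T$ satisfies (1.1) with remainder $C\psi$;
- for some densities $p_1,\dots,p_M$, no estimator in $\mathcal T$ satisfies (1.1) with a remainder smaller than $c\psi$.

For Problem (D) we replace (1.1) by (1.2) and require the constants to be independent of $t$ as well.

In this section and the next, $L=\log M$, and $\mu$ is the counting measure on a finite set. The first lower bound holds even when $p$ is known to be one of the $p_j$. Its proof is a packing argument in the manner of Hardt and Talwar (2010). We write $\mathbf P_j$ for probabilities under $p=p_j$.

**Theorem 3.1.** *Let $n\ge1$ and $M\ge2$.*

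*(i) If $\delta\le\varepsilon M^{-1/4}/20$, there are densities $p_1,\dots,p_M$ such that every $(\varepsilon,\delta)$-private estimator satisfies*
$$\max_j\mathbf P_j\Big(K(p_j,\hat p)\ge\frac L2\min\Big\{1,\frac L{8n\varepsilon}\Big\}\Big)\ge\frac1{10}.$$

*(ii) If $t\ge3$, there are densities $p_1,\dots,p_M$ such that every $\varepsilon$-private estimator satisfies*
$$\max_j\mathbf P_j\Big(K(p_j,\hat p)\ge\frac L2\min\Big\{1,\frac t{2n\varepsilon}\Big\}\Big)>e^{-t}.$$

**Proof.** On $\mathcal X=\{0,1,\dots,M\}$ let $p_j(0)=1-\alpha$ and $p_j(j)=\alpha$, where $0<\alpha\le1$. Put $w_j=\hat p(j)/(1-\hat p(0))$, with $w_j=1/M$ if $\hat p(0)=1$. The chain rule gives $K(p_j,\hat p)\ge\alpha\log(1/w_j)$. So $K(p_j,\hat p)\ge\alpha L/2$ outside the event $E_j=\{w_j\ge M^{-1/2}\}$.

At most $M^{1/2}$ of the events $E_j$ can occur together. Hence, if $\mathbf P_0$ denotes the law of the estimator on the sample $(0,\dots,0)$,
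$$\frac1M\sum_j\mathbf P_0(E_j)\le M^{-1/2}.$$
Under $p_j$, the sample differs from $(0,\dots,0)$ in $N$ entries, where $N$ is binomial with parameters $(n,\alpha)$.

For (i), take $\alpha=\min\{1,L/(8n\varepsilon)\}$. Then $\mathbf Ee^{\varepsilon N}\le e^{2n\alpha\varepsilon}\le M^{1/4}$. Applying the privacy inequality $N$ times gives
$$\mathbf P_j(E_j)\le\mathbf Ee^{\varepsilon N}\,\big(\mathbf P_0(E_j)+\delta/\varepsilon\big).$$
The average over $j$ is at most $M^{-1/4}+1/20<9/10$.

For (ii), take $\alpha=\min\{1,t/(2n\varepsilon)\}$. Privacy and Jensen's inequality give
$$\mathbf P_j(E_j^c)\ge\mathbf Ee^{-\varepsilon N}\,\mathbf P_0(E_j^c)\ge e^{-t/2}\,\mathbf P_0(E_j^c).$$
The average over $j$ is at least $(1-2^{-1/2})e^{-t/2}>e^{-t}$. ∎

Since $1/10>e^{-3}$, part (i) also bounds $\Delta^{\bf D}$ from below. Together with Corollary 2.1 this settles both problems.

**Corollary 3.1.** *The expressions in (1.3) are optimal rates of aggregation among $\varepsilon$-private estimators for Problems (E) and (D). The rate for Problem (E) remains optimal among $(\varepsilon,\delta)$-private estimators when $\delta\le\varepsilon M^{-1/4}/20$.*

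## 4. Lower bounds under approximate privacy

The condition on $\delta$ in Theorem 3.1 is restrictive when $M$ is superpolynomial in $n$. To go beyond it, we hide the best density among many partially good ones.

We use independent Beta priors, as in the lower bound for private selection of Steinke and Ullman (2017). Their argument controls the mean of a selected coordinate, which is a linear statistic. The logarithmic loss requires control of an arbitrary bounded function of a new observation, and this is what Lemma 4.1 provides.

For $v\in[0,1]^M$ let $Q_v$ be the product of Bernoulli laws with means $v_j$, and write $Q_vT$ for the mean of a function $T$ under $Q_v$. Let $\theta_1,\dots,\theta_M$ be independent ${\rm Beta}(a,b)$ variables. Put
$$\beta=a+b,\qquad\bar\theta=(a/\beta,\dots,a/\beta),\qquad\bar Q=Q_{\bar\theta}.$$

We need one classical fact [Witsenhausen (1975)]. Suppose that $(Y_j,U_j)$, $j\le M$, are independent pairs of nondegenerate binary variables whose correlations are at most $\rho$ in absolute value. Then every function $T$ satisfies
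$$\operatorname{Var}\mathbf E[T(U)\mid Y]\le\rho^2\operatorname{Var}T(U).\tag{4.1}$$

**Lemma 4.1.** *Let $M\ge3$. Given $\theta$, let $Y_1,\dots,Y_N$ be independent with law $Q_\theta$. Let $T:\{0,1\}^M\to[0,1]$ be the output of an $(\varepsilon,\delta)$-private procedure applied to $Y_1,\dots,Y_N$. Then*
$$\mathbf E\,\big(Q_\theta T-\bar QT\big)\le\frac{20N\varepsilon}\beta+\frac{20\,\delta LN(N+\beta)}\beta+\frac1M .$$

**Proof.** For $N=0$ the left side is zero, so let $N\ge1$. For $s\in[0,1]^N$ with $|s|=\sum_is_i\le1$ define
$$v(s)=\sum_is_iY_i+(1-|s|)\bar\theta,\qquad h(s)=\mathbf E\,Q_{v(s)}T .$$
Let $u_0=1/(\beta+N)$ and $\mathbf 1=(1,\dots,1)$. The posterior coordinates of $\theta$ are independent, with mean vector $v(u_0\mathbf 1)$, and $Q_vT$ is affine in each $v_j$. Hence $\mathbf EQ_\theta T=h(u_0\mathbf 1)$. Also $\mathbf E\bar QT=h(0)$. We will move from $u_0\mathbf 1$ towards $0$ by steps that each involve one observation.

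*Step 1: removing one observation.* Put $\lambda=1/(\beta+N-1)$. Given $(Y_l)_{l\ne i}$, the vector $Y_i$ has law $Q_w$, where
$$w=\lambda\Big(\sum_{l\ne i}Y_l+\beta\bar\theta\Big).$$
Let $R_is$ be obtained from $s$ by setting $s_i$ to zero and adding $\lambda s_i$ to every other coordinate. Then $q=v(R_is)$ equals $v(s)$ with $Y_i$ replaced by $w$. We claim that, if $0<u\le u_0$, $|s|\le Nu$ and all $s_l\in[u/2,3u/2]$, then
$$|h(s)-h(R_is)|\le\tfrac52\varepsilon\sqrt{u\lambda}+2\delta .\tag{4.2}$$

Condition on $(Y_l)_{l\ne i}$. For a function $T$ with values in $[0,1]$ and $y\in\{0,1\}^M$ set
$$\Phi(T,y)=Q_{q+s_i(y-w)}T-Q_qT\in[-1,1].$$
The difference in (4.2) is $\mathbf E\Phi(T,Y_i)$. For fixed $T$, the mean of $\Phi(T,y)$ under $y\sim Q_w$ is zero, again because $Q_vT$ is affine in each coordinate.

Let $T'$ be the output when $Y_i$ is replaced by a conditionally independent copy. Then $\mathbf E\Phi(T',Y_i)=0$. Apply the privacy inequality to the positive and negative parts of $\Phi$, and use $e^\varepsilon-1\le2\varepsilon$. This gives
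$$|\mathbf E\Phi(T,Y_i)|\le2\varepsilon\,\mathbf E|\Phi(T',Y_i)|+2\delta .\tag{4.3}$$

To bound the right side, let $y\sim Q_w$ and, given $y$, let $U\sim Q_{q+s_i(y-w)}$. The pairs $(y_j,U_j)$ are independent, with squared correlations
$$s_i^2\,\frac{w_j(1-w_j)}{q_j(1-q_j)} .$$
Put $\kappa=u/(2\lambda)$. Then
$$q-\kappa w=\sum_{l\ne i}(s_l-u/2)Y_l+s_iw+(1-|s|-\beta u/2)\bar\theta .$$
The coefficients on the right add up to $1-\kappa$. They are nonnegative, because $1-|s|\ge1-Nu\ge\beta u$. Thus $q$ is a convex combination of points of $[0,1]^M$ in which $w$ has weight $\kappa$. By concavity, $q_j(1-q_j)\ge\kappa w_j(1-w_j)$.

The correlations are therefore at most $s_i/\sqrt\kappa\le\frac52\sqrt{u\lambda}$. By (4.1) and $\operatorname{Var}T'(U)\le1/4$, we get $\mathbf E|\Phi(T',Y_i)|\le\frac54\sqrt{u\lambda}$. With (4.3), this proves (4.2).

*Step 2: one pass through the sample.* Start from $s^{(0)}=u\mathbf 1$ with $u\le u_0$. For $i=1,\dots,N$, obtain $s^{(i)}$ from $s^{(i-1)}$ by subtracting $u/2$ from coordinate $i$ and adding $\lambda u/2$ to each of the others.

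Since $(N-1)\lambda\le1$, all these vectors satisfy the conditions of (4.2). Moreover,
$$R_is^{(i)}=R_is^{(i-1)},\qquad s^{(N)}=u(1-\beta\lambda/2)\mathbf 1 .$$
Using (4.2) twice for each $i$, we obtain
$$\big|h(u\mathbf 1)-h\big(u(1-\beta\lambda/2)\mathbf 1\big)\big|\le5N\varepsilon\sqrt{u\lambda}+4N\delta .\tag{4.4}$$

*Step 3: iteration.* Let $u_r=u_0(1-\beta\lambda/2)^r$, and apply (4.4) to $u_0,\dots,u_{m-1}$, where
$$m=\lceil4L/(\beta\lambda)\rceil\le5L(N+\beta)/\beta .$$
Because $u_0\le\lambda$ and $\sqrt{1-\beta\lambda/2}\le1-\beta\lambda/4$, we have $\sum_r\sqrt{u_r\lambda}\le4/\beta$. The accumulated error is thus at most $20N\varepsilon/\beta+4N\delta m$.

Finally, the total variation distance between $Q_{v(u_m\mathbf 1)}$ and $\bar Q$ is at most
$$MNu_m\le Me^{-m\beta\lambda/2}\le1/M .$$
Adding these bounds proves the lemma. ∎

For $A\ge1$ let $\mathcal T_A$ be the class of estimators satisfying $\hat p\le M^A\max_jp_j$. It contains every mixture of the $p_j$ with data-dependent weights. By Theorem 2.1 it also contains the aggregate (2.4).

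**Theorem 4.1.** *Let $A\ge1$, $n\ge1$, $M\ge\max\{e^{34},40(A+1)\}$ and $\delta\le(\varepsilon/L)^2$. There are densities $p_1,\dots,p_M$ such that every $(\varepsilon,\delta)$-private estimator in $\mathcal T_A$ satisfies*
$$\sup_p\Big[\mathbf E\,K(p,\hat p)-\min_jK(p,p_j)\Big]\ge\frac L{20}\min\Big\{1,\frac L{6400(A+1)n\varepsilon}\Big\}.$$

**Proof.** Take $b=L/2$ and $a=bM^{-1/2}\le1$. Then $L/2\le\beta\le L$ and $a/\beta=1/(1+\sqrt M)$. Define probability mass functions on $\{0,1\}^M$ by
$$\nu_j(y)=\bar Q(y)\,\frac{1+(1+\sqrt M)\,y_j}2\ \le\ M\bar Q(y).$$
Let $\mathcal X=\{*\}\cup\{0,1\}^M$, put
$$c_A=\frac1{6400(A+1)},\qquad\alpha=\min\Big\{1,\frac{c_AL}{n\varepsilon}\Big\},$$
and consider
$$p_j=(1-\alpha)\mathbb 1_{\{*\}}+\alpha\nu_j,\qquad p=(1-\alpha)\mathbb 1_{\{*\}}+\alpha Q_\theta .$$
We bound from below the average of the excess risk over $\theta$.

*The best candidate gains a multiple of $L$.* We have
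$$Q_\theta\log(\nu_j/\bar Q)\ge\theta_jL/2-\log2 .$$
The normalizing constant of the Beta density is at most $1/a$, because $b\ge1$. Since also $a\le1$,
$$\mathbf P(\theta_j\ge1/2)\ge a2^{-b}/b\ge1/M .$$
Hence $\max_j\theta_j\ge1/2$ with probability at least $1-1/e>0.6$, and
$$\mathbf E\max_jQ_\theta\log(\nu_j/\bar Q)\ge0.15L-\log2 .\tag{4.5}$$

*The estimator does not.* On $\{0,1\}^M$ put $H=\hat p/(\alpha\bar Q)$. Then $H\le M^{A+1}$, so
$$T=\frac{\max\{\log H,0\}}{(A+1)L}$$
takes values in $[0,1]$. The point $*$ contributes to $K(p,\hat p)-K(p,p_j)$ the amount
$$(1-\alpha)\log\frac{1-\alpha}{\hat p(*)}\ge1-\alpha-\hat p(*)=\alpha(\bar QH-1).$$
Since $\log H\le(A+1)LT\le H$, it follows that
$$K(p,\hat p)-K(p,p_j)\ge\alpha\Big[Q_\theta\log(\nu_j/\bar Q)-1-(A+1)L\,(Q_\theta T-\bar QT)\Big].\tag{4.6}$$

Condition on the set of indices $i$ with $X_i\ne*$, and let $N$ be its size. This set is independent of $\theta$, and $T$ is an $(\varepsilon,\delta)$-private function of the corresponding observations. So Lemma 4.1 applies. We have $\mathbf EN=n\alpha\le c_AL/\varepsilon$ and
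$$\mathbf EN(N+\beta)\le n\alpha(n\alpha+1+\beta)\le3c_AL^2/\varepsilon^2 .$$
Using $\beta\ge L/2$ and $\delta\le(\varepsilon/L)^2$, we obtain
$$\mathbf E(Q_\theta T-\bar QT)\le40c_A+120c_A+\frac1M\le\frac1{20(A+1)} .$$

Now maximize (4.6) over $j$, take expectations and use (4.5). The average excess risk is at least $\alpha(0.1L-1-\log2)$, which is at least $\alpha L/20$ for $L\ge34$. ∎

Corollary 2.1 and Theorem 4.1 give the following.

**Corollary 4.1.** *Fix $A\ge1$, and let $M$ and $\delta$ be as in Theorem 4.1. Then $\min\{\log M,(\log M)^2/(n\varepsilon)\}$ is an optimal rate for Problem (E) among the $(\varepsilon,\delta)$-private estimators in $\mathcal T_A$, with constants depending only on $A$.*

When $n\varepsilon\ge\log M$, which is the range in which the data can help, the condition on $\delta$ holds for every $\delta\le n^{-2}$.

## 5. Sample splitting and countable families

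So far the candidates were fixed. Suppose now that they are computed from the first $m<n$ observations, and that the aggregate (2.4), with $t=1$ and uniform weights, is computed from the remaining $n-m$.

**Corollary 5.1.** *If the vector of estimators $(\hat p_1,\dots,\hat p_M)$ is $(\varepsilon,\delta)$-private, then so is the aggregate. For every $p$ it satisfies*
$$\mathbf E\,K(p,\tilde p_n)\le\min_j\mathbf E\,K(p,\hat p_j)+\frac{c_2\log^2(eM)}{(n-m)\varepsilon}.$$

**Proof.** If two samples differ in one of the first $m$ entries, the aggregate is the same randomized function of the private vector in both cases. If they differ in a later entry, condition on that vector and use Theorem 2.1. For the risk, apply (2.10) conditionally on $(\hat p_1,\dots,\hat p_M)$ and take expectations. ∎

The weights in (2.10) also give a private form of the resolvability bound of Barron and Cover (1991), with the code length replaced by its square. Theorem 3.1 shows that the square cannot be avoided in general.

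**Corollary 5.2.** *For every sequence of densities $p_1,p_2,\dots$ and every $n\ge2$ there is an $\varepsilon$-private estimator such that, for every $p$,*
$$\mathbf E\,K(p,\tilde p_n)\le\min_{j\le n}\Big\{K(p,p_j)+\frac{4c_2\log^2(ej)}{n\varepsilon}\Big\}.$$
*If $\varepsilon=\varepsilon_n$ and $n\varepsilon_n\to\infty$, then $\limsup_n\mathbf E\,K(p,\tilde p_n)\le\inf_jK(p,p_j)$ for every $p$.*

**Proof.** Apply (2.10) to $p_1,\dots,p_n$ with $\pi_j=1/(j(j+1))$, and note that $\log(e/\pi_j)\le2\log(ej)$. For the last claim, fix $j$, let $n\to\infty$, and then take the infimum over $j$. ∎
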